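\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}

\title{A Short Proof of Revenue Dominance\\ in Sponsored Search Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a sponsored search auction, a reserve price can serve as a minimum bid alone, or it can also be subtracted from every bid before the ads are ranked. Roberts, Gunawardena, Kash and Key proved that the second design raises strictly more revenue, under a condition on the reserve and the distribution of values. We give a short, self-contained proof of their theorem. We describe each advertiser by his score under the second design and by his relevance. In these coordinates, an equilibrium of the first design can only put a lower score above a higher one by favouring the more relevant ad, and the condition says exactly that, at a fixed score, relevance does not increase virtual surplus.
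\end{abstract}

\noindent\textbf{Keywords:} generalised second price, reserve price, anchoring, symmetric Nash equilibrium

\section{Introduction}

A search engine that sets a per-click reserve price $r$ must still decide how to order the ads that meet it. The \emph{standard} ranking sorts them by $\{b_iw_i\}$, where $b_i$ is advertiser $i$'s bid and $w_i$ is the relevance of his ad. The \emph{anchored} ranking, proposed independently by Roberts, Gunawardena, Kash and Key~\cite{roberts} and by Thompson and Leyton-Brown~\cite{thompson}, sorts them by $\{(b_i-r)w_i\}$. The main theorem of Roberts et al.~\cite[Sect.~5]{roberts} compares the symmetric Nash equilibria (SNE) of the two resulting generalised second price (GSP) auctions. It shows that if $r$ is not too large, the anchored ranking earns strictly more than any equilibrium of the standard ranking that respects a Bayesian bound on revenue.

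The difficulty is that an SNE of the standard auction need not order the ads as truthful bids would. Roberts et al.\ therefore make two comparisons. They first show that the anchored order beats the truthful standard order, by locating the infimum of an auxiliary function of two values. They then show that the truthful standard order is at least as good as any equilibrium order, by a case analysis of four maxima and a separate argument about hazard rates. Each comparison is completed by factoring a permutation into adjacent transpositions.

Our proof makes a single comparison, directly between the anchored order and the equilibrium order. The idea is to describe an advertiser with value $\theta$ and relevance $w$ by the pair $(y,w)$, where $y=(\theta-r)w$. His gain from moving to a better slot is increasing in $y$ and non-decreasing in $w$. So if an equilibrium places him above a rival with a larger $y$, he must have the larger $w$. His virtual surplus is also increasing in $y$, but it is \emph{non-increasing} in $w$: one differentiation shows that this is the hypothesis of the theorem. Every departure from the anchored order thus favours the advertiser who is worth less to the auctioneer, and a summation over slots finishes the argument.

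This removes the two-variable minimisation, the analysis of the maxima, the hazard rate argument and the factoring of permutations. We prove everything we use, including the revenue bound for the anchored auction and the strictness of the final inequality.

\section{Preliminaries}

We work in the model of~\cite{roberts}:
\begin{itemize}
\item There are $n\geq2$ advertisers, and $m\geq1$ slots with effects $s_1>\dots>s_m>0$. We put $s_k=0$ for $k>m$. Advertiser $i$ receives $w_is_k$ clicks in slot $k$. His \emph{allocation} $x_i$ is the effect of his slot, or $0$ if he has none.
\item The values per click $\theta_i$ are i.i.d.\ on $(0,T)$, where $T\leq\infty$, with cdf $F$ and positive density $f$. The hazard rate $f/(1-F)$ is non-decreasing, and the \emph{virtual value}
\[
\phi(t)=t-\frac{1-F(t)}{f(t)}
\]
is differentiable. In particular, values have finite mean and $\phi'>0$. The reserve price satisfies $0<r\leq\bar\theta$, where $\bar\theta<T$ is the zero of $\phi$.
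\item The relevances $w_i>0$ have finite means and are independent of the values. With positive probability they are not all equal.\footnote{This assumption and $n\geq 2$ are implicit in~\cite{roberts}. Without them the two auctions produce the same order and prices, and there is no strict inequality to prove.}
\item A bid $b$ receives the rank score $(b-r)^+w_i$ in the anchored auction and $\I\{b\geq r\}\,bw_i$ in the standard auction. Ads with positive scores fill the slots in decreasing order of score, with ties broken arbitrarily.
\item Let $q_k$ be the $(k+1)$th highest score, or $0$ if there is none, so that $q_1\geq q_2\geq\dots\geq0$. The GSP price per click of slot $k$ is the infimum of the bids whose score exceeds $q_k$. For advertiser $i$ this is $r+q_k/w_i$ in the anchored auction and $\max\{r,q_k/w_i\}$ in the standard auction.
\end{itemize}

Write $y_i=(\theta_i-r)w_i$ and $z_i=\theta_iw_i$. Discarding a null event, we take the $y_i$ to be distinct and non-zero. Advertiser $i$ is \emph{qualified} if $y_i>0$, and $N$ is the number of qualified advertisers. The allocation rules $x^y$ and $x^z$ assign the slots to qualified advertisers in decreasing order of $y_i$ and $z_i$ respectively. The expected \emph{virtual surplus} of an allocation rule $x$ is
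\[
R(x)=\E\biggl[\sum_{i=1}^n\phi(\theta_i)w_ix_i\biggr].
\]

\section{Symmetric Nash Equilibria}

We treat the two auctions together. Put $c_i=0$ in the anchored auction and $c_i=rw_i$ in the standard auction. In both, slot $k$ costs advertiser $i$ the price $r+(q_k-c_i)^+/w_i$ per click, and so gives him utility $u_k(y_i,c_i)$, where
\[
u_k(y,c)=s_k\bigl(y-(q_k-c)^+\bigr).
\]
Let $U_i$ be the utility he actually receives. The bids form an SNE~\cite{edelman,varian} if nobody prefers another position at its current price:\footnote{We include empty positions in~\eqref{e-SNE}. Roberts et al.\ instead assume that exactly the qualified advertisers have positive scores~\cite[App.~D]{roberts}. Their equilibria satisfy~\eqref{e-SNE}: since $q_N=0$, a qualified advertiser weakly prefers position $N$ to every later one, while an unqualified advertiser can gain nothing in any position.}
\begin{equation}\label{e-SNE}
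U_i\geq u_k(y_i,c_i)\quad\text{for all $i$ and all $k\geq1$.}
\end{equation}
Taking $k=m+1$ gives $U_i\geq0$, so only qualified advertisers win. An empty slot has $q_k=0$, so any qualified advertiser without a slot would prefer it. Hence
\begin{equation}\label{e-fill}
\text{exactly the first $\min\{m,N\}$ slots are filled, all by qualified advertisers.}
\end{equation}

Our first lemma shows when an equilibrium can depart from the order of the $y_i$.

\begin{lemma}\label{l-cross}
In an SNE of either auction, if $y_i>y_j$ and $x_i<x_j$, then $c_i<c_j$.
\end{lemma}

\begin{proof}
Let $j$ hold slot $k$ and $i$ hold slot $l>k$, taking $l=m+1$ if $i$ has no slot. The gain from moving up from $l$ to $k$ is
\[
G(y,c)=u_k(y,c)-u_l(y,c)=(s_k-s_l)y-s_k(q_k-c)^++s_l(q_l-c)^+.
\]
This is strictly increasing in $y$. It is non-decreasing in $c$, being continuous with slopes $s_k-s_l$, $s_k$ and $0$ on the intervals cut out by $q_l\leq q_k$. By~\eqref{e-SNE}, $G(y_i,c_i)\leq0\leq G(y_j,c_j)$. As $y_i>y_j$, this forces $c_i<c_j$.
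\end{proof}

An \emph{SNE selection} chooses, measurably, an SNE for each realisation of values and relevances. The next proposition is the familiar lower bound on SNE revenue~\cite{edelman,varian} combined with Myerson's calculation~\cite{myerson}. We include a proof for completeness.

\begin{proposition}\label{p-anchored}
Every SNE selection of the anchored auction has allocation rule $x^y$ and expected revenue at least $R(x^y)$.
\end{proposition}

\begin{proof}
All the $c_i$ are zero, so Lemma~\ref{l-cross} and~\eqref{e-fill} show that the allocation is $x^y$. Set aside the unqualified advertisers, label the others so that $y_1>\dots>y_N$, and put $y_{N+1}=U_{N+1}=0$. For $k\leq N$ we have $U_k=s_k(y_k-q_k)$ and $U_{k+1}\geq s_k(y_{k+1}-q_k)$, the latter by~\eqref{e-SNE} if $k<N$ and trivially if $k=N$. Subtracting and summing,
\[
U_i\leq\sum_{k=i}^N s_k(y_k-y_{k+1})=w_i\int_0^{\theta_i}x_i^y(t)\,dt,
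\]
where $x_i^y(t)$ is $i$'s allocation under $x^y$ when his value alone is changed to $t$. The equality holds because lowering $(t-r)w_i$ into $(y_{k+1},y_k)$ puts him in position $k$. For an unqualified advertiser, $U_i$ and the integral both vanish. Returning to the original labels and applying Fubini's theorem,
\[
\E[U_i]\leq\E\biggl[w_i\int_0^T x_i^y(t)\bigl(1-F(t)\bigr)\,dt\biggr]
=\E\bigl[(\theta_i-\phi(\theta_i))w_ix_i^y\bigr].
\]
The claim follows, since revenue is $\sum_i(\theta_iw_ix_i^y-U_i)$.
\end{proof}

\section{Revenue Dominance}

Following Edelman and Schwarz~\cite{edelman2}, Roberts et al.\ consider only SNE selections whose expected revenue is at most the Bayesian bound $R(x)$, where $x$ is the allocation rule of the selection. For the standard auction one could also read their bound as $R(x^z)$. We state their theorem so that it covers both readings. No bound is needed on the anchored selection.

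\begin{theorem}[Roberts et al.~\cite{roberts}]\label{t-main}
Let $R_1$ and $R_2$ be the expected revenues of SNE selections of the anchored and standard auctions respectively, with the same reserve price $r\in(0,\bar\theta]$. Let $x$ be the allocation rule of the standard selection. If
\begin{equation}\label{e-cond}
r\leq t-\frac{\phi(t)}{\phi'(t)}\quad\text{for all }t\in(r,T),
\end{equation}
then $R_1>R(x)$ and $R_1>R(x^z)$. In particular, $R_1>R_2$ whenever the standard selection respects the Bayesian bound.
\end{theorem}

Condition~\eqref{e-cond} enters only through our second lemma, which identifies it as the sign of a partial derivative.

\begin{lemma}\label{l-virtual}
Assume~\eqref{e-cond}. If $y_i>y_j>0$ and $w_i<w_j$, then $\phi(\theta_i)w_i>\phi(\theta_j)w_j$.
\end{lemma}

\begin{proof}
We have $\phi(\theta_i)w_i=V(y_i,w_i)$, where $V(y,w)=w\,\phi(r+y/w)$ is defined on the convex set $\{w>0,\ 0<y<(T-r)w\}$. Writing $t=r+y/w$,
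\[
\frac{\partial V}{\partial y}=\phi'(t)>0,\qquad
\frac{\partial V}{\partial w}=\phi(t)-(t-r)\phi'(t)\leq0,
\]
where the last inequality is~\eqref{e-cond}. So $V$ strictly increases along the segment from $(y_j,w_j)$ to $(y_i,w_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
By Proposition~\ref{p-anchored}, it suffices to show that $R(x^y)$ exceeds $R(x)$ and $R(x^z)$. Fix a realisation, and let $A_k$ and $B_k$ be the sets of advertisers in the first $k$ slots under $x^y$ and $x$ respectively. Then
\begin{equation}\label{e-sum}
\sum_i\phi(\theta_i)w_i(x_i^y-x_i)
=\sum_{k=1}^m(s_k-s_{k+1})\biggl(\,\sum_{i\in A_k\setminus B_k}\phi(\theta_i)w_i-\sum_{j\in B_k\setminus A_k}\phi(\theta_j)w_j\biggr).
\end{equation}
By~\eqref{e-fill}, the two inner sums have equally many terms, and any $i$ from the first and $j$ from the second satisfy $y_i>y_j>0$ and $x_i<x_j$. Lemma~\ref{l-cross} gives $w_i<w_j$, and Lemma~\ref{l-virtual} then gives $\phi(\theta_i)w_i>\phi(\theta_j)w_j$. Thus~\eqref{e-sum} is non-negative, and it is positive whenever $x\neq x^y$.

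To see that $x\neq x^y$ with positive probability, label the advertisers so that $\Pr(w_1<w_2)>0$. Consider the event that only advertisers $1$ and $2$ are qualified and
\begin{equation}\label{e-event}
0<y_2<y_1<r(w_2-w_1).
\end{equation}
Whenever $w_1<w_2$ this describes a non-empty open set of values in $(0,T)^n$, so the event has positive probability. On it, $x^y$ gives the top slot to advertiser $1$. If $x$ did too, then $U_1\geq0$ would give $q_1\leq y_1+rw_1<rw_2$, and so $u_1(y_2,rw_2)=s_1y_2>s_2y_2\geq U_2$, contrary to~\eqref{e-SNE}. Taking expectations in~\eqref{e-sum} gives $R(x^y)>R(x)$.

The same argument applies to $x^z$, with the identity $z_i=y_i+rw_i$ in place of the equilibrium conditions. Indeed, $y_i>y_j$ and $z_i\leq z_j$ imply $w_i<w_j$, and~\eqref{e-event} implies $z_1<z_2$.
\end{proof}

The proof uses the monotone hazard rate only to ensure that $\phi'>0$ and that values have finite mean. The theorem therefore holds under these two weaker assumptions. For example, it covers $F(t)=1-(1+t)^{-a}$ with $a>1$, whose hazard rate is decreasing. Here $\phi$ is affine and increasing, so~\eqref{e-cond} holds for every $r\leq\bar\theta$.

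\section{Related Work}

The closest work is that of Roberts et al.~\cite{roberts}, whose proof of Theorem~\ref{t-main} is the only earlier one we know of. Our comparisons and section references are to the arXiv version of their paper. We keep their plan of comparing virtual surplus one realisation at a time, through the pairs on which two orders disagree. Lemma~\ref{l-cross} also has a precursor in their Appendix~D, where two SNE inequalities are used to compare the relevances of advertisers who are out of order with respect to $z$. What we add is the change of variables to $(y,w)$, the reading of~\eqref{e-cond} as monotonicity in $w$, and the direct comparison that these allow. Their paper also constructs the lowest SNE for a class of rankings that includes the anchored one. We do not need that construction, as Proposition~\ref{p-anchored} applies to every SNE.

Thompson and Leyton-Brown~\cite{thompson}, from whom we take the term ``anchoring'', showed that this ranking is revenue-optimal in restricted settings and compared it computationally with other GSP variants. Bachrach et al.~\cite{bachrach} interpreted it as a linear approximation to the optimal ranking for a combination of revenue, welfare and clicks. Even-Dar et al.~\cite{evendar} studied GSP with bidder-specific minimum prices, which is what a per-click reserve becomes when it is measured in score. They showed that efficiency can fail although envy-free equilibria exist.

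Our remaining tools are standard. SNE were introduced by Varian~\cite{varian} and Edelman et al.~\cite{edelman}, and Lemma~\ref{l-cross} is a two-parameter form of their single-crossing argument that SNE are assortative. Identity~\eqref{e-sum} is the well-known decomposition of a position auction into multi-unit auctions; see, for example, Hartline et al.~\cite{hartline}. Sundararajan and Talgam-Cohen~\cite{sundararajan} used a related comparison of two imperfectly ordered rankings, proved by successive swaps, to study refinements of relevance predictions.

\section{Conclusion}

We have derived the revenue dominance of the anchored ranking from two monotonicity properties. Among advertisers with the same true anchored score, a more relevant one is at least as willing to move up in the standard auction, while under condition~\eqref{e-cond} he contributes no more virtual surplus. Consequently, whenever an equilibrium of the standard auction allocates the slots differently from the anchored auction, it loses virtual surplus.

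\end{document}
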